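# A short self-contained proof of partial regularity for optimal transport with $p$-cost away from fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman and Koch proved that the optimal map between Hölder densities, for a cost modelled on $|x-y|^p$, is a $C^{1,\alpha}$ diffeomorphism near almost every point that it moves. Their proof combines a delicate local $L^\infty$ estimate with the $\varepsilon$-regularity theorem of Otto, Prod'homme and Ried. We give a short proof that uses neither, and that quotes no regularity theory for optimal transport or the Monge–Ampère equation. The main observation is that, after normalisation, both Kantorovich potentials are almost subharmonic while their sum is almost zero.

## 1. Introduction

### The theorem

Let $p>1$ and $0<\alpha<1$. Hölder conditions on open sets are understood locally. Let $c\in C^1(\mathbb R^d)\cap C^{2,\alpha}(\mathbb R^d\setminus\{0\})$ be convex, with $c(0)=0$ and $\nabla c(0)=0$. Assume that for some $\Lambda\ge1$ and all $\zeta\ne\zeta'$,

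$$
\begin{aligned}
(\nabla c(\zeta)-\nabla c(\zeta'))\cdot(\zeta-\zeta')&\ge\Lambda^{-1}(|\zeta|+|\zeta'|)^{p-2}|\zeta-\zeta'|^2,\\
|\nabla c(\zeta)-\nabla c(\zeta')|&\le\Lambda(|\zeta|+|\zeta'|)^{p-2}|\zeta-\zeta'|.
\end{aligned}\tag{1}
$$

Let $\rho_0,\rho_1\in C^{0,\alpha}(\mathbb R^d)$ be probability densities. The open sets $\Omega_i=\{\rho_i>0\}$ may be unbounded. Let $\pi=(\mathrm{id},T)_\#\rho_0$ minimise $\int c(x-y)\,d\pi$ among couplings of $\rho_0$ and $\rho_1$. As usual the minimum is taken to be finite, since otherwise every coupling is a minimiser. The maps $T$ and $T^{-1}$ are determined only a.e. in $\Omega_0$ and $\Omega_1$, and we put

$$X=\{x\in\Omega_0:T(x)\ne x\},\qquad Y=\{y\in\Omega_1:T^{-1}(y)\ne y\}.$$

**Theorem** (Goldman–Koch [GK, Theorem 1]). *There are open sets $X',Y'$ with $|X\setminus X'|=|Y\setminus Y'|=0$ such that $T$, after modification on a null set, is a $C^{1,\alpha}$ diffeomorphism from $X'$ onto $Y'$.*

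The assumptions in [GK] nominally allow $\alpha=1$ as well, although the $\varepsilon$-regularity theorem used there is for $\alpha<1$. We show in §5.3 that the endpoint statement is true for $d=1$ and false for $d\ge2$.

### Previous work

Partial regularity was proved for the quadratic cost by Figalli and Kim [FK], and for smooth non-degenerate costs by De Philippis and Figalli [DF]. Both proofs rest on Caffarelli's theory of the Monge–Ampère equation. Goldman and Otto [GO] found a variational proof, based on a harmonic approximation obtained by constructing competitors; see also [KO]. Otto, Prod'homme and Ried [OPR] extended it to general non-degenerate costs.

For $p\neq2$ the $p$-cost is degenerate or singular on the diagonal. Perturbative results for it are in [CGN]. To my knowledge, the only proof of the Theorem is that of [GK], which has three parts:

1. a local $L^\infty$ bound on $T(x)-x-b-Ax$, uniform in $b$, whose proof is the longest part of that paper;
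2. local semiconvexity of the potentials, followed by a blow-up;
3. an appeal to the $\varepsilon$-regularity theorem [OPR, Theorem 1.1].

Later work on the Coulomb cost [FR] and on large-scale regularity for $p$-costs [GKT] also relies on the variational theory.

### What is new

The proof in §§2–4 makes two simplifications.

* **No quantitative $L^\infty$ estimate is needed.** The support of $\pi$ is a closed, locally bounded, a.e. single-valued relation. It is therefore continuous at almost every point, and this is enough to stay away from the diagonal.
* **Harmonic approximation follows in a few lines from the maximum principle** (Lemma 4). For the quadratic cost and unit densities, the potentials satisfy $\det(I+D^2u)=\det(I+D^2v)=1$. By the arithmetic–geometric mean inequality, both are subharmonic. Their sum is nonnegative and has small integral, so it is uniformly small. Thus the subharmonic function $u$ nearly equals the superharmonic function $-v$, and both are nearly harmonic.

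I have not seen the second argument elsewhere. It replaces the whole theory behind part 3.

The remaining ideas are known. Starting at a point of twice differentiability and iterating an improvement of flatness is the scheme of [DF, GO, OPR]. The change of variables by the exponential of a trace-free matrix comes from [GO]. Lemmas 1–3 adapt classical arguments from [BJR, GM, Mc]; the angle property of $\nabla c$ used in Lemma 1 is the $\delta$-monotonicity studied in [Ko].

Section 5 is not needed for the Theorem. Among other things, it gives a short proof of the $L^\infty$ bound of [GK].

### Classical facts used

Besides Rademacher's theorem and basic properties of harmonic and subharmonic functions, we use three facts.

**Potentials** [GM, Theorems 2.3 and 2.7]. Let $\Gamma=\operatorname{spt}\pi$. There are $u,v:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ such that the *gap*

$$G(x,y)=u(x)+v(y)+c(x-y)$$

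is nonnegative everywhere and vanishes on $\Gamma$. This holds for any continuous nonnegative cost with finite minimum.

**Alexandrov's theorem** [EG, §§6.3–6.4]. A semiconvex function $w$ has a second-order Taylor expansion at a.e. point. Its distributional Laplacian is at least $(\operatorname{tr}D^2w)\,dx$, where $D^2w$ is the pointwise Hessian.

**Campanato's criterion** [Ca]. Suppose there are $C,s_0>0$ such that, for each $x$ in an open set $O$ and each $s\le s_0$, some polynomial $q$ of degree at most two satisfies $|w-q|\le Cs^{2+\alpha}$ on $B_s(x)$. Then $w\in C^{2,\alpha}(O)$.

## 2. The gap at almost every point

Write $\Gamma(x)=\{y:(x,y)\in\Gamma\}$, $\Gamma(F)=\bigcup_{x\in F}\Gamma(x)$, and $\hat w=w/|w|$. By (1), $\nabla c$ is injective, and

$$M(x,y)=D^2c(x-y)$$

is positive definite for $x\ne y$. The hypotheses are unchanged if we exchange $x$ and $y$ and replace $c$ by $c(-\,\cdot)$. We use this symmetry freely.

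**Lemma 1.** *Let $(x,y),(x',y')\in\Gamma$. If $a=x'-x$ and $w=(x+y)-(x'+y')$ are nonzero, then*

$$|\hat w-\hat a|\ge\Lambda^{-2}.\tag{2}$$

*Consequently $\Gamma(F)$ is compact for each compact $F\subset\Omega_0$, and $\Gamma(x)\neq\emptyset$ for each $x\in\Omega_0$.*

*Proof.* Put $n=\nabla c(x-y')-\nabla c(x'-y)$. By convexity,

$$0\le G(x,y')+G(x',y)=[c(x-y')-c(x'-y')]+[c(x'-y)-c(x-y)]\le-n\cdot a.$$

The two arguments of $\nabla c$ in $n$ differ by $w$, so (1) gives $n\cdot\hat w\ge\Lambda^{-2}|n|>0$. Hence $n\cdot(\hat w-\hat a)\ge\Lambda^{-2}|n|$, which gives (2).

Suppose that $(x_k,y_k)\in\Gamma$, $x_k\to x\in\Omega_0$ and $|y_k|\to\infty$. We may assume $\hat y_k\to\omega$. The first projection of $\Gamma$ is dense in $\Omega_0$, so there is $(x',y')\in\Gamma$ with $x'\ne x$ and $|\widehat{x'-x}-\omega|<\Lambda^{-2}$. For large $k$, the points $(x_k,y_k)$ and $(x',y')$ contradict (2). So $\Gamma$ is locally bounded over $\Omega_0$. Since it is closed and has dense projection, the last two claims follow. ∎

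Call a point $(x,y)\in\Gamma\cap(\Omega_0\times\Omega_1)$ with $x\ne y$ **good** if:

* **(a)** for sequences $(x_k,y_k)\in\Gamma$, we have $x_k\to x$ if and only if $y_k\to y$;
* **(b)** $u$ is semiconvex near $x$, and $v$ is semiconvex near $y$;
* **(c)** $u$ has a second-order Taylor expansion at $x$, and $v$ has one at $y$.

**Lemma 2.** *$\pi$-almost every point off the diagonal is good.*

*Proof.* On any ball $U\Subset\Omega_0$, Lemma 1 gives

$$u(x)=\max_{y\in\Gamma(\overline U)}\{-v(y)-c(x-y)\},\tag{3}$$

with $\Gamma(\overline U)$ compact. So $u$ is locally Lipschitz in $\Omega_0$, hence differentiable a.e. If $u$ is differentiable at $x$ and $y\in\Gamma(x)$, then $G(\cdot,y)$ has a minimum at $x$, so

$$\nabla c(x-y)=-\nabla u(x).\tag{4}$$

Thus $\Gamma(x)$ is a single point $y$. By Lemma 1 and the closedness of $\Gamma$, $x_k\to x$ then forces $y_k\to y$. By symmetry and the absolute continuity of the marginals, (a) holds $\pi$-a.e.

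Suppose (a) holds at $(x,y)$ and $x\ne y$. For a small ball $U$ around $x$, the compact sets $\overline U$ and $\Gamma(\overline U)$ are disjoint. The functions in (3) then have uniformly bounded Hessians, so $u$ is semiconvex in $U$. By symmetry, (b) holds.

Finally, apply Alexandrov's theorem on the open sets where $u$ and $v$ are locally semiconvex. This gives (c) at $\pi$-a.e. point satisfying (b). ∎

**Lemma 3.** *At a good point $z=(x,y)$, put $M=M(z)$ and*

$$P=D^2u(x)+M,\qquad Q=D^2v(y)+M,\qquad L=M^{-1}P.$$

*Then $P$ and $Q$ are positive definite, and*

$$\det P=\frac{\rho_0(x)}{\rho_1(y)}\det M,\qquad \det Q=\frac{\rho_1(y)}{\rho_0(x)}\det M,\tag{5}$$

$$G(x+\xi,y+\eta)=\tfrac12\big|P^{1/2}\xi-P^{-1/2}M\eta\big|^2+o(|\xi|^2+|\eta|^2).\tag{6}$$

*Moreover, for $(x+\xi,y+\eta)\in\Gamma$, as either $\xi$ or $\eta$ tends to $0$,*

$$\eta=L\xi+o(|\xi|),\qquad \xi=L^{-1}\eta+o(|\eta|).\tag{7}$$

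*Proof.* Since $G\ge0=G(z)$, the gradient of $G$ vanishes at $z$, and its Hessian

$$H=\begin{pmatrix}P&-M\\-M&Q\end{pmatrix}$$

is positive semidefinite. Let $\zeta=(\xi,\eta)$ with $z+\zeta\in\Gamma$. By (a), $\zeta\to0$ as soon as one component does. Then $H\zeta\cdot\zeta=o(|\zeta|^2)$, and $|H\zeta|^2\le|H|\,H\zeta\cdot\zeta$ gives $H\zeta=o(|\zeta|)$. As $M$ is invertible, this implies

$$\eta=M^{-1}P\xi+o(|\xi|),\qquad \xi=M^{-1}Q\eta+o(|\eta|).$$

Every small $\xi$ occurs, by Lemma 1, so $M^{-1}QM^{-1}P=I$. Hence $P$ and $Q=MP^{-1}M$ are positive definite, and (6) and (7) follow.

By (7), all the mass in $B_s(x)$ is sent into $y+LB_{s+o(s)}$. Letting $s\to0$ gives $\rho_0(x)\le\rho_1(y)\det L$. Symmetrically, $\rho_1(y)\le\rho_0(x)\det L^{-1}$. So equality holds, which gives (5). ∎

## 3. Harmonic approximation

**Lemma 4.** *Let $\varepsilon,\delta\in(0,1]$, let $f,g\in C(B_4)$, and let $\gamma$ be a measure on $B_4\times B_4$. Assume:*

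1. *$|f|,|g|\le\varepsilon$ and $f+g\ge-\delta$ in $B_4$;*
2. *$f(\xi)+g(\eta)\le\delta$ and $|\xi-\eta|\le\sqrt\varepsilon$ for $\gamma$-a.e. $(\xi,\eta)$;*
3. *in $B_3$, both marginals of $\gamma$ have densities within $\delta$ of $1$;*
4. *$\Delta f\ge-\delta$ and $\Delta g\ge-\delta$ in $B_3$, in the sense of distributions.*

*Then there is a harmonic function $h$ on $B_1$ with $|h|\le\varepsilon$ and*

$$|f-h|+|g+h|\le C(d)\,(\varepsilon^{3/2}+\delta)\quad\text{in }B_1.$$

*Proof.* Put $\sigma=\varepsilon^{3/2}+\delta$. Let $0\le\chi\le1$ be a $1$-Lipschitz function equal to $1$ on $B_2$ and to $0$ outside $B_3$. By assumptions 1–3,

$$
\begin{aligned}
\int\chi\,(f+g)&\le\int\big[\chi(\xi)f(\xi)+\chi(\eta)g(\eta)\big]\,d\gamma+C\delta\\
&=\int\big[\chi(\xi)\big(f(\xi)+g(\eta)\big)+\big(\chi(\eta)-\chi(\xi)\big)g(\eta)\big]\,d\gamma+C\delta\le C\sigma.
\end{aligned}
$$

Indeed, the last integrand is at most $\sigma$, and it vanishes outside a set of $\gamma$-measure at most $4|B_3|$.

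The function $f+g+\delta(1+|\xi|^2)$ is nonnegative and subharmonic in $B_3$. By the estimate above, its integral over $B_2$ is at most $C\sigma$. The mean value inequality gives $f+g\le C\sigma$ on $\overline B_1$.

Let $h$ be harmonic in $B_1$ with $h=f$ on $\partial B_1$, so that $|h|\le\varepsilon$. Both $f-h$ and $g+h$ are at most $C\sigma$ on $\partial B_1$, and both become subharmonic after adding $\delta|\xi|^2$. By the maximum principle, both are at most $C\sigma$ in $B_1$. Their sum is at least $-\delta$, so both are also at least $-C\sigma$. ∎

## 4. Iteration and proof of the Theorem

Fix a good point $\bar z=(\bar x,\bar y)$, and write $\bar P=P(\bar z)$ for the matrix of Lemma 3. Choose balls $U\Subset\Omega_0$ and $V\Subset\Omega_1$, centred at $\bar x$ and $\bar y$, with disjoint closures, on which $u$ and $v$ are semiconvex. On $\overline U\times\overline V$ the functions $M,\rho_0,\rho_1$ are $\alpha$-Hölder, and $\rho_0,\rho_1$ are bounded away from zero. Using operator norms, put

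$$K=4\max\big(|\bar P^{-1/2}|,\ |M(\bar z)^{-1}\bar P^{1/2}|\big).$$

Below, constants $C$ and $O(\cdot)$ depend only on these fixed data.

Let $z_0=(x_0,y_0)\in\Gamma$ lie in the product of the concentric balls of half the radii. It need not be good. A **chart of size $r$ at $z_0$** is a map

$$\Phi(\xi,\eta)=(x_0+rA\xi,\ y_*+rN\eta),$$

where $y_*\in\mathbb R^d$ and the matrices $A,N$ satisfy

$$A^{\mathsf T}M(z_0)N=I,\qquad \rho_0(x_0)\det A=\rho_1(y_0)\det N>0.\tag{8}$$

Put $G_\Phi=r^{-2}\,G\circ\Phi$ and $\Gamma_\Phi=\Phi^{-1}(\Gamma)$. The chart is **$\varepsilon$-flat** if:

* **(F1)** $\big|G_\Phi(\xi,\eta)-\frac12|\xi-\eta|^2\big|\le\varepsilon$ on $B_4\times B_4$;
* **(F2)** $|\xi-\eta|<1$ whenever $(\xi,\eta)\in\Gamma_\Phi$ and $\min(|\xi|,|\eta|)<3$.

Since $G=0$ on $\Gamma$, (F1) implies

$$|\xi-\eta|\le\sqrt{2\varepsilon}\quad\text{on }\Gamma_\Phi\cap(B_4\times B_4).\tag{9}$$

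**Lemma 5.** *There are $\theta,\varepsilon_0\in(0,1)$ and $C_0$, independent of $z_0$, with the following property. Let $\Phi$ be an $\varepsilon$-flat chart of size $r$ at $z_0$, with*

$$|A|,|N|\le K,\qquad \varepsilon\le\varepsilon_0,\qquad r^\alpha\le\varepsilon_0\varepsilon.$$

*Then there is a $\theta^\alpha\varepsilon$-flat chart of size $\theta r$ at $z_0$ with matrices $Ae^{-S}$ and $Ne^{S}$, where $|S|\le C_0\varepsilon$.*

*Proof.* By (F2), $z_0=\Phi(0,\eta_0)$ with $|\eta_0|<1$. So $\Phi(B_4\times B_4)$ lies within distance $Cr$ of $z_0$. In particular, it lies in $U\times V$ if $\varepsilon_0$ is small.

*Step 1: applying Lemma 4.* Define

$$f(\xi)=G_\Phi(\xi,0)-\tfrac12|\xi|^2,\qquad g(\eta)=G_\Phi(0,\eta)-G_\Phi(0,0)-\tfrac12|\eta|^2.$$

In the expression $G_\Phi(\xi,\eta)-G_\Phi(\xi,0)-G_\Phi(0,\eta)+G_\Phi(0,0)$ the potentials cancel. The mixed Hessian of the rescaled cost is $-A^{\mathsf T}MN=-I+O(r^\alpha)$, so the expression equals $-\xi\cdot\eta+O(r^\alpha)$. That is,

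$$G_\Phi(\xi,\eta)=\tfrac12|\xi-\eta|^2+f(\xi)+g(\eta)+O(r^\alpha)\quad\text{on }B_4\times B_4.\tag{10}$$

Let $\gamma$ be the restriction to $B_4\times B_4$ of $(\Phi^{-1})_\#\pi$, divided by $r^d\rho_0(x_0)\det A$. We check the assumptions of Lemma 4, with $2\varepsilon$ in place of $\varepsilon$ and with $\delta=Cr^\alpha$.

Assumption 1 follows from (F1), and from (10) with $\xi=\eta$ because $G\ge0$. Assumption 2 follows from (9) and (10), because $G=0$ on $\Gamma$.

By (F2), restricting to $B_4\times B_4$ does not change the marginals in $B_3$. By (8), their densities there are $\rho_0(x)/\rho_0(x_0)$ and $\rho_1(y)/\rho_1(y_0)$, where $(x,y)=\Phi(\xi,\eta)$. Both are $1+O(r^\alpha)$, which is assumption 3.

By Lemma 2 and (F2), for a.e. $\xi\in B_3$ there is $\eta\in B_4$ such that $z=(x,y)=\Phi(\xi,\eta)$ is good. Then

$$I+D^2f(\xi)=A^{\mathsf T}\big(D^2u(x)+M(x,y_*)\big)A=A^{\mathsf T}P(z)A+O(r^\alpha).$$

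The matrix $A^{\mathsf T}P(z)A$ is positive definite. By (5), its determinant is

$$(\det A)^2\,\frac{\rho_0(x)}{\rho_1(y)}\det M(z)=1+O(r^\alpha),$$

because the left side is $\alpha$-Hölder in $z$ and equals $1$ at $z_0$ by (8). The arithmetic–geometric mean inequality gives $\operatorname{tr}D^2f\ge-Cr^\alpha$ a.e. in $B_3$. Since $f$ is semiconvex, this also holds in the sense of distributions. The same argument with $N^{\mathsf T}Q(z)N$ applies to $g$. This is assumption 4.

Lemma 4 and (10) now give a harmonic function $h$ with $|h|\le2\varepsilon$ and

$$G_\Phi(\xi,\eta)=\tfrac12|\xi-\eta|^2+h(\xi)-h(\eta)+O(\varepsilon^{3/2}+r^\alpha)\quad\text{on }B_1\times B_1.\tag{11}$$

*Step 2: the new chart.* The derivatives of $h$ up to order three are $O(\varepsilon)$ in $B_{1/2}$. Put $b=\nabla h(0)$ and $S=\frac12D^2h(0)$. For $\theta\le\frac1{16}$, define

$$\Psi(\xi,\eta)=(e^{-S}\xi,\ b+e^S\eta),\qquad \Phi'(\xi,\eta)=\Phi\big(\Psi(\theta\xi,\theta\eta)\big).$$

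Since $S$ is symmetric and trace-free, $\Phi'$ satisfies (8). The maps $\Psi^{\pm1}$ move points of $B_4\times B_4$ by $O(\varepsilon)$.

Let $\xi,\eta\in B_{4\theta}$ and $(\xi',\eta')=\Psi(\xi,\eta)$. For small $\varepsilon_0$ we have $\xi',\eta'\in B_{1/2}$, and Taylor expansion gives

$$
\begin{aligned}
\tfrac12|\xi'-\eta'|^2&=\tfrac12|\xi-\eta|^2-(\xi-\eta)\cdot\big(b+S(\xi+\eta)\big)+O(\varepsilon^2),\\
h(\xi')-h(\eta')&=(\xi-\eta)\cdot\big(b+S(\xi+\eta)\big)+O(\varepsilon\theta^3+\varepsilon^2).
\end{aligned}
$$

Add these, insert the result in (11), and divide by $\theta^2$. On $B_4\times B_4$ we get

$$\big|G_{\Phi'}(\xi,\eta)-\tfrac12|\xi-\eta|^2\big|\le C\theta\varepsilon+C\theta^{-2}(\varepsilon^{3/2}+r^\alpha)\le C\big(\theta+\theta^{-2}\sqrt{\varepsilon_0}\big)\varepsilon.$$

Since $\alpha<1$, we can choose first $\theta$ and then $\varepsilon_0$ so that the right side is at most $\theta^\alpha\varepsilon$. This is (F1) for $\Phi'$.

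For (F2), let $(\xi,\eta)\in\Gamma_{\Phi'}$ with $\min(|\xi|,|\eta|)<3$. The point $\Psi(\theta\xi,\theta\eta)\in\Gamma_\Phi$ has a component in $B_{1/2}$, so it lies in $B_4\times B_4$ by (F2) for $\Phi$. By (9), $\theta|\xi-\eta|\le\sqrt{2\varepsilon}+C\varepsilon$. This is less than $\theta$ if $\varepsilon_0$ is small. ∎

### Proof of the Theorem

*Step 1: flat charts near $\bar z$.* Fix $0<\varepsilon\le\varepsilon_0$ with $\exp\big(C_0\varepsilon/(1-\theta^\alpha)\big)\le2$. For $z_0\in\Gamma$ near $\bar z$, let $\Phi_{z_0}$ be the chart of size $r$ with

$$y_*=y_0,\qquad A=\lambda\bar P^{-1/2},\qquad N=\lambda^{-1}M(z_0)^{-1}\bar P^{1/2},$$

where $\lambda>0$ is determined by the second condition in (8). The number $\lambda$ depends continuously on $z_0$, and equals $1$ at $\bar z$ by (5).

At $z_0=\bar z$ we have $N=LA$. By (6) and (7), we can fix $r$ so small that $r^\alpha\le\varepsilon_0\varepsilon$ and $\Phi_{\bar z}$ is flat with room to spare: (F1) holds with $\varepsilon/2$, and (F2) holds with $\frac12$ and $4$ in place of $1$ and $3$.

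The map $\Phi_{\bar z}^{-1}\circ\Phi_{z_0}$ acts on $\xi$ and $\eta$ separately, by affine maps that tend to the identity as $z_0\to\bar z$. Also, $G$ is continuous in $U\times V$. Hence, for all $z_0\in\Gamma$ close enough to $\bar z$, the chart $\Phi_{z_0}$ is $\varepsilon$-flat and $|A|,|N|\le K/2$. By (a) and Lemma 1, every $x_0$ near $\bar x$ is the first component of such a point $z_0$.

*Step 2: the potentials are $C^{2,\alpha}$.* Apply Lemma 5 repeatedly. This gives $\varepsilon_k$-flat charts of size $r_k$ at $z_0$, with matrices $A_k,N_k$ and $y_*=y_k$, where

$$r_k=\theta^kr,\qquad \varepsilon_k=\theta^{k\alpha}\varepsilon.$$

The hypotheses persist, because $r_k^\alpha/\varepsilon_k$ is constant and

$$|A_k|,|N_k|\le\tfrac K2\exp\Big(C_0\sum_{j<k}\varepsilon_j\Big)\le K.$$

The inverses $A_k^{-1}=N_k^{\mathsf T}M(z_0)$ are bounded as well. So (F1) with $\eta=0$ gives, for $|x-x_0|\le r_k/C$,

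$$\Big|u(x)+v(y_k)+c(x-y_k)-\tfrac12|A_k^{-1}(x-x_0)|^2\Big|\le\varepsilon r^{-\alpha}\,r_k^{2+\alpha}.$$

Replacing $c(\cdot-y_k)$ by its second-order Taylor polynomial at $x_0$ costs $O(r_k^{2+\alpha})$. These bounds are uniform in $k$ and $x_0$, so Campanato's criterion shows that $u$ is $C^{2,\alpha}$ near $\bar x$. By symmetry, $v$ is $C^{2,\alpha}$ near $\bar y$.

*Step 3: conclusion.* Let $R$ be the set of $(x,y)\in\Gamma\cap(\Omega_0\times\Omega_1)$ with $x\ne y$ such that $u$ is $C^{2,\alpha}$ near $x$ and $v$ is $C^{2,\alpha}$ near $y$. It is relatively open in $\Gamma$, and by Step 2 it contains every good point. Let $X'$ and $Y'$ be its projections.

Let $(x,y)\in R$. By Lemma 1 and (4), for $x'$ near $x$ the set $\Gamma(x')$ is the single point

$$x'-(\nabla c)^{-1}(-\nabla u(x')).$$

Since $D^2c(x-y)$ is invertible, this is a $C^{1,\alpha}$ function of $x'$ near $x$. Hence $X'$ is open, and $R=\Gamma\cap(X'\times\mathbb R^d)$ is the graph of a $C^{1,\alpha}$ map on $X'$. By symmetry, $Y'$ is open and $R$ is also a $C^{1,\alpha}$ graph over $Y'$.

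Thus $R$ is the graph of a $C^{1,\alpha}$ diffeomorphism $X'\to Y'$, which agrees with $T$ a.e. By Lemma 2, $\rho_0(X\setminus X')=\rho_1(Y\setminus Y')=0$. The densities are positive on $X$ and $Y$ respectively, so $|X\setminus X'|=|Y\setminus Y'|=0$. ∎

## 5. Complements

### 5.1. A shortcut if the non-degenerate theory is quoted

A reader willing to quote the non-degenerate theory, as [GK] does, can stop after the first paragraph of the proof of Lemma 2.

The result needed is [DF, Theorem 1.3]. It concerns $C^{0,\alpha}$ probability densities, bounded away from zero and infinity on bounded open sets. The cost must have finite $C^{2,\alpha}$ norm and invertible mixed Hessian, and $y\mapsto\nabla_xc$ and $x\mapsto\nabla_yc$ must be injective. The optimal map is then a $C^{1,\alpha}$ diffeomorphism between open subsets of full measure.

Take balls $U\Subset\Omega_0$ and $V\Subset\Omega_1$ with disjoint closures. By Lemma 1, the sets

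$$U'=\{x\in U:\Gamma(x)\subset V\},\qquad V'=\{y\in V:\Gamma^{-1}(y)\subset U\}$$

are open. Almost all fibres of $\Gamma$ are single points, so the restriction of $\pi$ to $U\times V$ has marginals $\rho_0\mathbf 1_{U'}$ and $\rho_1\mathbf 1_{V'}$. It is optimal between them, so if it is nonzero the quoted theorem applies after normalising the mass.

Since $\Gamma=\operatorname{spt}\pi$, the graph of the resulting diffeomorphism is all of $\Gamma$ over its domain, and all of $\Gamma$ over its range. These diffeomorphisms therefore glue to a single one. Countably many products $U\times V$ cover $\Omega_0\times\Omega_1$ minus the diagonal, and the Theorem follows.

### 5.2. The $L^\infty$ bound

Inequality (2) also gives the second main result of [GK], their Theorem 2. For homogeneous costs with $p\ge2$, see also [GuM]. No continuity of the marginals is needed here.

**Proposition.** *Let $A\in\mathbb R^{d\times d}$, $b\in\mathbb R^d$ and $m,D>0$. Suppose $\rho_0(B_s(x))\ge Ds^d$ for all balls $B_s(x)\Subset B_2$, and put*

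$$E=\int_{B_2}|T(x)-x-b-Ax|^m\,d\rho_0.$$

*Then every $(x,y)\in\Gamma$ with $x\in B_{1/2}$ satisfies*

$$|y-x-b-Ax|\le C\max\big(E^{1/m},E^{1/(m+d)}\big),\qquad C=C(\Lambda,d,m,D,|A|).$$

*Proof.* Let $w_0=y-x-b-Ax$, which we may assume is nonzero. Let $\kappa=\Lambda^{-2}/4$ and $0<s\le1$. By averaging over the ball $B_{\kappa s}(x+s\hat w_0)\Subset B_2$, we find $(x',y')\in\Gamma$ with $x'$ in this ball and

$$|y'-x'-b-Ax'|^m\le\frac{E}{D(\kappa s)^d}.$$

With $a$ and $w$ as in Lemma 1,

$$|w-w_0|=\big|(y'-x'-b-Ax')+(2I+A)a\big|\le C\big(s+(Es^{-d})^{1/m}\big).$$

The elementary inequality $|\hat\zeta-\hat\zeta'|\le2|\zeta-\zeta'|/|\zeta'|$ gives $|\hat a-\hat w_0|\le2\kappa$. If $w\ne0$, the same inequality and (2) give

$$4\kappa\le|\hat w-\hat a|\le 2|w-w_0|/|w_0|+2\kappa.$$

So $\kappa|w_0|\le|w-w_0|$, which is also true if $w=0$. Take $s=\min(1,E^{1/(m+d)})$, or let $s\to0$ if $E=0$. ∎

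### 5.3. The endpoint $\alpha=1$

If $d=1$ and the hypotheses hold with $\alpha=1$, apply the Theorem with a smaller exponent. On $X'$, the function $|T'|=\rho_0/(\rho_1\circ T)$ is positive and locally Lipschitz. So $T$ is a $C^{1,1}$ diffeomorphism.

For $d\ge2$ the statement fails, even for $c(\zeta)=\frac12|\zeta|^2$ and positive $C^1$ densities. Let $q(x)=x_1^3-3x_1x_2^2$ and $\ell(x)=\log\log(1/|x|)$. Put $w=\chi q\ell$, where $\chi\in C_c^\infty(B_{1/4})$ equals $1$ near $0$. As $x\to0$,

$$D^2w=O(|x|\ell),\qquad D^3w=\ell\,D^3q+o(1).$$

So $w$ is $C^2$ but not $C^{2,1}$ near $0$. Since $q$ is harmonic, $\Delta w$ is $C^1$. All products of two or more second derivatives of $w$ are $C^1$ as well. Hence

$$\|\det(I+tD^2w)-1\|_{C^1}\le Ct\qquad(0\le t\le1).\tag{12}$$

Take a compact nowhere dense set $F$ with $|F|>0$. Choose disjoint balls $B_{r_k}(a_k)$, with $r_k\le1$, whose centres accumulate at every point of $F$. For small $\tau>0$, put

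$$W(x)=\tau\sum_k2^{-k}r_k^3\,w\Big(\frac{x-a_k}{r_k}\Big),\qquad T(x)=x+e_1+\nabla W(x).$$

Then $W\in C^2$ and $|\nabla W|,|D^2W|\le\frac12$. So $T$ is a $C^1$ diffeomorphism of $\mathbb R^d$, has no fixed points, and is the gradient of a convex function. By (12) and the disjointness of the balls, $\det DT$ is $C^1$ with bounded gradient.

Let $\rho_1$ be a Gaussian and $\rho_0=(\rho_1\circ T)\det DT$. Both densities are positive, Lipschitz and $C^1$, and $T$ is the optimal map between them. An open set on which $T$ is $C^{1,1}$ contains no $a_k$, so it misses $F$. Since $X=\mathbb R^d$ and $|F|>0$, the conclusion of the Theorem fails for $\alpha=1$.
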